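\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Doubly Exponential Low Tails in Defocusing Integrable Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the tail of the intensity statistics in fully developed
integrable turbulence, for the defocusing one-dimensional nonlinear
Schr\"odinger equation with a Gaussian partially coherent input. The
intensity initially exceeds $\rho$ times its mean with probability
$e^{-\rho}$. We prove that in the semiclassical stationary state, reached
long after wave breaking, this probability is
$\exp[-(1+o(1))\,e^{\rho}/\sqrt{\pi\rho}\,]$ at large $\rho$, independently
of the shape of the input spectrum. The exponent is given by explicit
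quadratures with an exponentially small relative error. We also prove a
doubly exponential upper bound at every fixed value of the dispersion. No
statistical ensemble is postulated for the stationary state.
\end{abstract}

\maketitle

Random waves ruled by an integrable equation retain infinitely many
conserved quantities and do not thermalize in the usual way. The resulting
state, called \textit{integrable turbulence} (IT) \cite{Zakharov}, is
directly accessible in optical fibers, where propagation is described by the
one-dimensional nonlinear Schr\"odinger equation (1D-NLSE). Its basic
observable is the probability density function (PDF) of the intensity, whose
tail sets the frequency of extreme events. For a Gaussian input, this tail
is raised by a focusing nonlinearity and lowered by a defocusing one
\cite{Randoux14,Randoux16}.

In the focusing case, the stationary PDF produced by a slowly varying
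Gaussian input has the explicit form $2K_0(2\sqrt\rho)$. It was proposed in
ref.~\cite{ARS} and later obtained from soliton gas theory \cite{CE}. Less
is known in the defocusing case. Randoux, Gustave, Suret and El \cite{RGSE}
traced the onset of the low tail to the flattening of intensity peaks by
random Riemann waves, and the accompanying decrease of the kurtosis was
computed in ref.~\cite{Roberti}. Both results are short-distance expansions,
limited to the stage before wave breaking. For the stationary state, Del
Vecchio Del Vecchio \textit{et al.} \cite{DV} assumed a generalized Gibbs
ensemble (GGE) and took the classical limit of quantum formulas. This
expresses the PDF through a singular integral equation, whose numerical
solution agrees with fiber experiments \cite{Bastianello}. To our knowledge,
the form of the stationary low tail has not been found, even heuristically.

In this Letter, we show that this tail is \textit{doubly exponential} and we
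compute its exponent. We first derive an exact equation for the single-point
statistics on each finite-gap invariant torus. We then pass to the
semiclassical limit, without the GGE hypothesis, and solve the limiting
equation with a controlled error in the regime that governs large
intensities.

Our model, in the notation of ref.~\cite{RGSE}, is
\begin{equation}\label{nlse}
i\epsilon\psi_\xi+\frac{\epsilon^2}{2}\psi_{\tau\tau}-|\psi|^2\psi=0 .
\end{equation}
Here $\xi$ is the propagation distance, $\tau$ is time, $\epsilon>0$ is the
dispersion parameter and $\rho=|\psi|^2$ is the intensity. The input is a
partially coherent wave of period $L$,
\begin{equation}\label{input}
\psi(0,\tau)=\sum_{j\in\mathbb Z}c_jg_je^{i\nu_j\tau},\qquad
c_j^2=\frac{S(\nu_j)}{\sum_lS(\nu_l)},
\end{equation}
with $\nu_j=2\pi j/L$ and independent standard complex Gaussian variables
$g_j$. The spectrum $S$ is continuous and satisfies
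$0<S(\nu)\le Ce^{-c|\nu|}$, as the usual Gaussian spectrum does. An overbar
denotes the average over one period, and $c,C$ are positive constants that
may change from line to line. At the input, $|\psi|^2$ exceeds $\rho$ with
probability $e^{-\rho}$.

To state the result, we introduce the weight
\begin{equation}\label{W}
W(\lambda)=\frac{4\lambda}{\sqrt\pi}\int_0^\lambda e^{t^2}dt
\end{equation}
and define $\mathcal I(\rho)$, through a parameter $s>0$, by
\begin{equation}\label{rate}
\begin{split}
\sqrt\rho&=A_0(s)\equiv\frac1\pi\int_{\mathbb R}\arctan\frac{s}{W}\,d\lambda,\\
\mathcal I&=\frac1{2\pi}\int_{\mathbb R}W\ln\Big(1+\frac{s^2}{W^2}\Big)d\lambda .
\end{split}
\end{equation}

\medskip
\noindent\textbf{Theorem.} \textit{(i) For all $\epsilon$ and $L$, the law of
$\psi(\xi,\tau)$ converges weakly as $\xi\to\infty$. Its limit
$\Pb_{\epsilon,L}$ is obtained by averaging uniformly over the invariant
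torus of the input, and then over the input. On every torus,
$\langle\rho^n\rangle\le n!\,\langle\rho\rangle^n$ for all integers $n\ge1$.}

\textit{(ii) As $\epsilon\to0$ and $L\to\infty$, at any relative rate,
$\Pb_{\epsilon,L}$ converges weakly to a law $\Pb_\infty$ that does not
depend on $S$. As $\rho\to\infty$,}
\begin{gather}
-\ln\Pb_\infty(|\psi|^2>\rho)=\mathcal I(\rho)+O(\rho^2),\label{main}\\
\mathcal I(\rho)=\frac{e^{\rho}}{\sqrt{\pi\rho}}
\Big[1+\frac{1+\pi^2/16}{\rho}+O(\rho^{-2})\Big].\label{expansion}
\end{gather}

\textit{(iii) For each fixed $\epsilon$ and $S$ there is $c>0$ such that,
for all large $\rho$,}
\begin{equation}\label{fixed}
\limsup_{L\to\infty}\Pb_{\epsilon,L}(|\psi|^2>\rho)
\le\exp\big(-e^{c\sqrt\rho}\big).
\end{equation}

Part (ii) is the main result. It implies that the intensity exceeded with a
small probability $1/M$ drops from $\ln M$ at the input to
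$\ln\ln M+\frac12\ln(\pi\ln\ln M)+o(1)$ in the stationary state. Part (iii)
shows that doubly exponential suppression does not require the semiclassical
limit.

The result is related to the random Riemann waves of ref.~\cite{RGSE} as
follows. Before breaking, $\rho$ and the chirp $u$ obey
$\rho_\xi+(\rho u)_\tau=0$ and $u_\xi+uu_\tau+\rho_\tau=0$. The PDFs of the
Riemann invariants $r_{1,2}=u\pm2\sqrt\rho$ were found there to be nearly
stationary. They cannot be exactly so, because
$\overline{r_1^2+r_2^2}=2\overline{u^2}+8\bar\rho$ increases when an
unchirped wave acquires a chirp. However,
$\eta=[-(\lambda+r_1/2)(\lambda+r_2/2)]_+^{1/2}$ satisfies
$\eta_\xi+[(u/2-\lambda)\eta]_\tau=0$ for every real $\lambda$. Its mean is
the semiclassical value of the Lyapunov exponent of the Lax operator
(cf.~\cite{JLM}), and that exponent is also conserved after breaking. For
$u=0$ and an exponentially distributed intensity, the mean of $\eta$ is
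\begin{equation}\label{gamma}
\gamma_\infty(\lambda)=\int_{\lambda^2}^\infty
\sqrt{\rho-\lambda^2}\,e^{-\rho}d\rho=\frac{\sqrt\pi}{2}e^{-\lambda^2}.
\end{equation}
We shall see that this function alone determines $\Pb_\infty$.

The proof uses three known facts about the periodic Zakharov--Shabat problem
\begin{equation}\label{ZS}
i\epsilon v_1'+\psi v_2=zv_1,\qquad -i\epsilon v_2'+\psi^*v_1=zv_2 .
\end{equation}

(a) \textit{Birkhoff coordinates} \cite{GK,GK03}. The scaling
$\psi=\epsilon\varphi/L$, $\tau=Lx$, $\xi=2L^2t/\epsilon$ gives
$i\varphi_t=-\varphi_{xx}+2|\varphi|^2\varphi$ on the unit circle. There is
a map $\varphi\mapsto(\zeta_j)_{j\in\mathbb Z}$, a real-analytic
diffeomorphism from each Sobolev space $H^n$, $n\ge1$, onto the corresponding
weighted sequence space, such that $\zeta_j(t)=\zeta_j(0)e^{-i\omega_jt}$.
The frequencies are real analytic, depend only on the $|\zeta_l|$, and
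satisfy
\begin{equation}\label{freq}
\omega_j=(2\pi j)^2+4\sum_l|\zeta_l|^2-2|\zeta_j|^2+O(\|\zeta\|^4).
\end{equation}
The tori $|\zeta_j|=\mathrm{const}$ are the isospectral sets of
Eq.~(\ref{ZS}), and $\zeta_j=0$ exactly when the $j$th spectral gap is
closed. Translations and constant phase shifts act on the tori by rotations.

(b) \textit{Finite-gap tori} \cite{GG,MV,GK}. Let the open gaps be
$J_j=(\lambda_j^-,\lambda_j^+)$, $j=1,\dots,N$, in increasing order. Put
$\mathcal R(z)=\prod_j(z-\lambda_j^-)(z-\lambda_j^+)$, with
$\sqrt{\mathcal R}\sim z^N$ cut along the gaps. The torus is parametrized by
the Dirichlet eigenvalues $\mu_j\in[\lambda_j^-,\lambda_j^+]$ and the signs
of $\sqrt{\mathcal R(\mu_j)}$, and
\begin{equation}\label{trace}
X\equiv-\re\psi|_{\tau=0}
=\sum_j\Big(\frac{\lambda_j^-+\lambda_j^+}{2}-\mu_j\Big).
\end{equation}
The angles are the Abel sums
$\sum_j\int^{\mu_j}p_l\,d\lambda/\sqrt{\mathcal R}$, where the $p_l$ form a
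basis of the polynomials of degree less than $N$. Taking the Jacobian, as in
ref.~\cite{FFM}, shows that the uniform measure gives the $\mu_j$ a density
proportional to
\begin{equation}\label{vdm}
\prod_{i<j}(\mu_j-\mu_i)\prod_j|\mathcal R(\mu_j)|^{-1/2}.
\end{equation}

(c) \textit{Quasimomentum} \cite{KK,KM}. For $\im z>0$, the solution of
Eq.~(\ref{ZS}) that decays as $\tau\to+\infty$ is multiplied by
$e^{ik(z)L/\epsilon}$ over one period. In the finite-gap case
$k'\sqrt{\mathcal R}$ is a monic polynomial of degree $N$, the integral of
$k'$ over each gap vanishes, and
\begin{equation}\label{k}
k=z+\Ca\gamma,\qquad
\Ca h(z)\equiv\frac1\pi\int\frac{h(\lambda)\,d\lambda}{\lambda-z}.
\end{equation}
The Lyapunov exponent $\gamma$ is positive on the gaps and zero elsewhere.
Its moments $M_n=\pi^{-1}\int\lambda^n\gamma\,d\lambda$ are the local
conserved quantities, starting with $M_0=\bar\rho/2$.

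The convergence asserted in (i) is deduced from (a) in the Supplemental
Material, Sec.~A. We write $\langle\cdot\rangle$ for the torus average.
Setting $\zeta_j=0$ for large $|j|$ approximates any smooth torus by
finite-gap ones, uniformly and in every Sobolev norm. Since the law of
$\psi$ on a torus is invariant under phase shifts, it is determined by
\begin{equation}\label{Z}
Z(s)=\langle e^{sX}\rangle=\langle I_0(s\sqrt\rho)\rangle,\qquad
A(s)=\frac{Z'(s)}{Z(s)},
\end{equation}
where $I_0$ is the modified Bessel function.

First, we derive an exact equation for $A$ on a finite-gap torus. Let
$\Hi h$ be the principal value of $\Ca h$ on the real axis, and let
$\Lambda=-\partial_\lambda\Hi$, which has Fourier symbol $|p|$. In the $L^2$
product $(\cdot,\cdot)$, the operator $\Hi$ is antisymmetric, and for real
functions
\begin{equation}\label{form}
(g,\Lambda h)=\iint
\frac{[g(\lambda)-g(\mu)][h(\lambda)-h(\mu)]}{2\pi(\lambda-\mu)^2}
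\,d\lambda\,d\mu .
\end{equation}
We put $\|h\|_*^2=(h,\Lambda h)$.

For real $s$, consider the monic polynomial
$P_s(z)=\langle e^{sX}\prod_j(z-\mu_j)\rangle/Z(s)$ and the weight
$w_s=e^{-s\lambda}|\mathcal R|^{-1/2}$. By Eqs.~(\ref{trace}) and
(\ref{vdm}),
\begin{equation}\label{orth}
\int_{J_j}P_s(\lambda)\,w_s(\lambda)\,d\lambda=0,\qquad j=1,\dots,N,
\end{equation}
because the full integrand is antisymmetric in $\lambda$ and $\mu_j$. Hence
$P_s$ has exactly one zero in each gap. The function
$G=P_s/\sqrt{\mathcal R}$ is therefore positive on the real axis outside the
gaps. On each gap $G(\lambda\pm i0)=\pm iv(\lambda)$, where $v$ is real and
changes sign once, from $+$ to $-$. It follows that $G=1+\Ca v$ and that
$\re G\ge0$ in the upper half-plane. Equation~(\ref{trace}) gives
$G=1+A/z+O(z^{-2})$.

Define
$f(\lambda)=\int_{\lambda_j^-}^\lambda e^{s(\lambda-\mu)}v(\mu)\,d\mu$ on
$J_j$, and $f=0$ outside the gaps. By Eq.~(\ref{orth}), $f$ vanishes like a
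square root at both ends of each gap, and $f\ge0$. Since $v=f'-sf$,
\begin{equation}\label{G}
G=1+(\Ca f)'-s\,\Ca f .
\end{equation}
Taking the real part on the gaps, and the $1/z$ term at infinity, we obtain
\begin{equation}\label{exact}
(\Lambda+s\Hi)f=1\ \text{ on the gaps},\qquad A=\frac s\pi\int f .
\end{equation}
Conditions (\ref{orth}) determine $P_s$ uniquely, since the difference of
two solutions would have $N$ zeros and degree less than $N$. At $s=0$,
fact (c) thus gives $G=k'$ and $f=\gamma$, so $\Lambda\gamma=1$ on the gaps.

These equations give bounds that do not depend on the number of gaps.
Multiplying Eq.~(\ref{exact}) by $f$ gives $\|f\|_*^2=\int f$. Next, multiply
$\Lambda\gamma=1$ by $f^2/(\gamma+\delta)$, $\delta>0$, and apply in
Eq.~(\ref{form}) the Picone inequality $(a-b)(x^2/a-y^2/b)\le(x-y)^2$, valid
for $a,b>0$. Letting $\delta\to0$ and then using the Cauchy--Schwarz
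inequality on a set $E$, we find
\begin{equation}\label{apriori}
\int\frac{f^2}{\gamma}\le\|f\|_*^2=\int f,\qquad
\Big(\int_Ef\Big)^2\le\int f\int_E\gamma .
\end{equation}
In particular $\int f\le\int\gamma=\pi\bar\rho/2$.

The moment inequalities in (i) follow from the location of the complex zeros
of $Z$. By Eq.~(\ref{vdm}), $Z(s)$ equals
$\det[\int_{J_j}\lambda^{l-1}w_s\,d\lambda]_{j,l=1}^N$ times a nonvanishing
factor. If $Z(s)=0$, a nonzero polynomial of degree less than $N$ therefore
satisfies Eq.~(\ref{orth}). The construction above then gives a complex
$f\neq0$ with $(\Lambda+s\Hi)f=0$ on the gaps. In the Hermitian product,
$(f,\Lambda f)$ is positive and $(f,\Hi f)$ is imaginary, so $s$ is
imaginary. As $Z$ is even and of exponential type, Hadamard's theorem gives
\begin{equation}\label{LY}
Z(s)=\prod_j(1+x_js^2),\qquad x_j>0 .
\end{equation}
The coefficient of $s^{2n}$ is at most $(\sum_jx_j)^n/n!$. By Eq.~(\ref{Z})
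it equals $\langle\rho^n\rangle/(4^nn!^2)$, and
$\sum_jx_j=\langle\rho\rangle/4$. Hence
$\langle\rho^n\rangle\le n!\langle\rho\rangle^n$, which extends to all tori
by approximation. Newman used Lee--Yang zeros in the same way for
ferromagnets \cite{Newman}.

Now we turn to the semiclassical limit. In the Supplemental Material, Sec.~B,
we prove that $\gamma\to\gamma_\infty$ and that $\Pb_{\epsilon,L}$ converges.
The functions $Z$ and $A$ of the limiting law are given by
\begin{equation}\label{limit}
(\Lambda+W+s\Hi)f=1\ \text{ on }\mathbb R,\qquad A=\frac s\pi\int f ,
\end{equation}
where $W=(1-\Lambda\gamma_\infty)/\gamma_\infty$ is the weight (\ref{W}).
The solution lies in $\mathcal V=\{h\in H^{1/2}:\int Wh^2<\infty\}$, and the
equation may be tested with any $h\in\mathcal V$. Up to normalization, and
with $s$ imaginary, Eq.~(\ref{limit}) is the GGE equation of
refs.~\cite{DV,Bastianello}. The tail is governed instead by large real $s$.

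For large real $s$, the term $\Lambda f$ is a small perturbation. Without it
the equation is of Carleman type and can be solved explicitly
\cite{Carleman}. Let
\begin{equation}\label{g}
\theta=\arctan\frac sW,\quad G_0=e^{-\Ca\theta},\quad
g=\frac{\sin\theta}{s}\,e^{-\Hi\theta}.
\end{equation}
The function $\theta$ is smooth and decays like a Gaussian, so
$g\in\mathcal V$. On the upper side of the real axis, $\im G_0=-sg$ and
$\re G_0=Wg$. The first relation gives $G_0=1-s\,\Ca g$. The second relation
and the $1/z$ term then give
\begin{equation}\label{carleman}
(W+s\Hi)g=1,\qquad \frac s\pi\int g=\frac1\pi\int\theta=A_0(s).
\end{equation}

Let $\ell(w)$ be the inverse of $W$ on the positive axis, and abbreviate
$\ell=\ell(s)$. An integration by parts gives
\begin{equation}\label{sech}
A_0(s)=\int_{\mathbb R}\frac{\ell(se^t)}{\pi\cosh t}\,dt .
\end{equation}
Since $W=(2/\sqrt\pi)e^{\lambda^2}[1+1/(2\lambda^2)+O(\lambda^{-4})]$, we
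have $\ell=y^{1/2}-\frac14y^{-3/2}+O(y^{-5/2})$ with $y=\ln(\sqrt\pi s/2)$.
The probability density $1/(\pi\cosh t)$ is even, has exponential tails and
has variance $\pi^2/4$. Taylor expansion in $t$ therefore yields
\begin{equation}\label{A0}
A_0^2=y-\Big(\frac12+\frac{\pi^2}{16}\Big)\frac1y+O(y^{-2}).
\end{equation}

We next bound the error made by dropping $\Lambda f$. The difference $d=f-g$
satisfies $(W+s\Hi)d=-\Lambda f$. Testing with $d$ gives
$(d,\Lambda f)\le0$, hence $\|f\|_*\le\|g\|_*$. The reflected function
$\tilde g(\lambda)=g(-\lambda)$ solves the adjoint equation
$(W-s\Hi)\tilde g=1$, and testing with it gives
$\int d=-(\tilde g,\Lambda f)$. Consequently
\begin{equation}\label{err1}
|A-A_0|\le\frac s\pi\|g\|_*^2 .
\end{equation}
Write $G_0=U+iV$ on the real axis, so that $V=-sg$ and $\Lambda V=-U'$. Then
\begin{equation}\label{area}
\begin{split}
s^2\|g\|_*^2&=\frac12\int(UV'-VU')=-\frac12\int e^{-2\Hi\theta}\theta'\\
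&\le\frac\pi4\sup e^{-2\Hi\theta},
\end{split}
\end{equation}
because $\theta$ increases for $\lambda<0$ and decreases from $\pi/2$ to $0$
for $\lambda>0$. From $|W'|\le C(1+|\lambda|)(1+W)$ we get, for large $s$,
$|\theta'|\le C(1+|\lambda|)\min(1,s/W)\le C\ell$. Split the integral
\[
\Hi\theta(\lambda)=\frac1\pi\int_0^\infty
\frac{\theta(\lambda+t)-\theta(\lambda-t)}{t}\,dt
\]
at $t=1/\ell$ and $t=\ell$. The three parts are bounded in modulus by $C$,
$\ln\ell$ and $A_0/\ell\le C$. Thus $e^{-2\Hi\theta}\le C\ell^2$, and
\begin{equation}\label{err2}
|A(s)-A_0(s)|\le C\ell^2/s\le C(\ln s)/s .
\end{equation}

It remains to convert this estimate into a probability. For large $a$, let
$s$ solve $A(s)=a$. In the Supplemental Material, Sec.~C, we use
Eq.~(\ref{LY}) to prove that Chernoff's bound is sharp up to a power of $s$:
\begin{equation}\label{chernoff}
-\ln\Pb_\infty(|\psi|>a)=sa-\ln Z(s)+O(\ln s).
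\end{equation}
Here $sa-\ln Z(s)$ is the Legendre transform of $\int_0^sA$ at $a$. Equation
(\ref{rate}) gives $d\mathcal I=s\,dA_0$, so $\mathcal I(a^2)$ is the
Legendre transform of $\int_0^sA_0$. By Eq.~(\ref{err2}) the two integrals
differ by $O(\ln^2s)$, and by Eq.~(\ref{A0}) both maximizers satisfy
$\ln s\sim a^2$. The two transforms therefore differ by $O(a^4)$, which
proves Eq.~(\ref{main}). Finally, inverting Eq.~(\ref{A0}) at $A_0^2=\rho$
gives
\[
\frac{d\mathcal I}{d\rho}=\frac{s}{2\sqrt\rho}
=\frac{e^\rho}{\sqrt{\pi\rho}}
\Big[1+\frac{8+\pi^2}{16\rho}+O(\rho^{-2})\Big],
\]
and integration yields Eq.~(\ref{expansion}). Part (iii) is deduced from
Eqs.~(\ref{G}) and (\ref{apriori}) in the Supplemental Material, Sec.~D.

The result has a simple interpretation. An intensity $\rho$ requires
nonlinear spectral components with $|\lambda|\gtrsim\sqrt\rho$, whose
conserved density $\gamma_\infty$ is of order $e^{-\rho}$. At the input
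these components are concentrated in rare peaks. Once propagation has spread
them uniformly, gathering them again is a large deviation with a cost
inversely proportional to their density. Indeed,
$\mathcal I\sim\int_0^{\sqrt\rho}d\lambda/\gamma_\infty$.

In conclusion, the low tail that random Riemann waves initiate before
breaking becomes doubly exponential in the stationary state of defocusing
IT, with the universal semiclassical exponent (\ref{rate}). The order of the
limits matters: $\xi\to\infty$ is taken first and $\rho\to\infty$ last. We
have not estimated the distance, the period or the dispersion needed to
observe Eq.~(\ref{main}) at a given intensity, and we do not claim that the
bound (\ref{fixed}) is sharp. These questions are the natural next steps
towards a comparison with fiber experiments.

\section*{Supplemental Material}

\subsection*{A. Relaxation and self-averaging}

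A real-analytic function on $H^1$ that is not identically zero vanishes with
probability zero for the input (\ref{input}). Indeed, at each of its zeros
some partial derivative of finite order in the real Fourier coordinates is
nonzero, since trigonometric polynomials are dense. The zero set is thus
covered by countably many sets $\{q=0,\ \partial_bq\ne0\}$, where $q$ is the
function or one of its partial derivatives and $b$ is one coordinate. Such a
set meets each line in the direction $b$ in countably many points. It is
null by Fubini's theorem, because all $c_j$ are positive.

Let $\Omega=\sum_jn_j\omega_j$ be a finite integer combination with
$(n_j)\ne0$. By Eq.~(\ref{freq}), the coefficient of $|\zeta_l|^2$ in
$\Omega$ is $4\sum_jn_j-2n_l$, which cannot vanish for all $l$. Some
derivative $\partial_b\Omega$ is therefore almost surely nonzero. Given the
other coordinates, $\Omega$ is then a nonconstant analytic function of the
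Gaussian variable $b$, so $\Omega$ has a density. The Riemann--Lebesgue lemma
gives $\mathbb E[he^{-i\Omega t}]\to0$ as $t\to\infty$, for every bounded
measurable function $h$ of the input.

Choose a compact set of sequences $\zeta$ with probability at least
$1-\delta$. Its orbit under all rotations of the $\zeta_j$ is still compact.
On this orbit, the Stone--Weierstrass theorem approximates any bounded
continuous observable uniformly by polynomials in finitely many
$\zeta_j,\zeta_j^*$. Each monomial is either invariant under rotations, or
has zero torus average and evolves by a factor $e^{-i\Omega t}$. Letting
$t\to\infty$ and then $\delta\to0$ proves the convergence in (i).

We also need the following self-averaging property. The period average of any
polynomial in $\psi(0,\tau)$, its conjugate and their derivatives has a
variance that tends to zero as $L\to\infty$. By Wick's formula, this
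variance is bounded by a constant times a finite sum of terms
$\overline{|\kappa^{(n)}|}$, where $\kappa(\tau)=\sum_jc_j^2e^{i\nu_j\tau}$.
These terms tend to zero because
$\overline{|\kappa^{(n)}|^2}=\sum_jc_j^4\nu_j^{2n}=O(1/L)$.

\subsection*{B. Semiclassical limit}

For the decaying solution of Eq.~(\ref{ZS}), $|v_2|^2-|v_1|^2$ decreases
strictly to zero. The periodic function $m=v_1/v_2$ thus satisfies $|m|<1$,
and
\begin{equation}\label{riccati}
i\epsilon m'=2zm-\psi-\psi^*m^2,\qquad k=z-\overline{\psi^*m}.
\end{equation}
Take $z=iy$, $y>0$. The right-hand side of the Riccati equation vanishes at
$m_0=-i\psi/(y+\sqrt{y^2+\rho})$, and $|m_0'|\le|\psi'|/(2y)$. The difference
$q=m-m_0$ obeys
\[
\epsilon q'=\big(y+\sqrt{y^2+\rho}+i\psi^*m\big)q-\epsilon m_0' ,
\]
where the bracket has real part at least $y$. Multiplying by $q^*$ and
averaging the real part gives
$y^2\,\overline{|q|^2}\le\epsilon^2\,\overline{|m_0'|^2}$. Hence, for every
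period $L$,
\begin{equation}\label{weyl}
\Big|k(iy)-i\,\overline{\sqrt{y^2+\rho}}\,\Big|
\le\frac{\epsilon}{2y^2}\Big(\bar\rho\;\overline{|\psi'|^2}\Big)^{1/2}.
\end{equation}

Let $\epsilon_n\to0$ and $L_n\to\infty$. By Sec.~A, every subsequence has a
further subsequence along which, almost surely, $\overline{\rho^p}\to p!$ for
all integers $p\ge1$ and $\epsilon^2\overline{|\psi'|^2}\to0$ at the input.
The distribution of $\rho$ over one period then tends to the exponential
law. It suffices to show that the torus laws of such a sequence of inputs
converge to one deterministic limit. Replacing the inputs by sufficiently
close approximants, we may take them to be finite-gap. We denote the
associated functions by $\gamma_n$, $f_n$, $A_n$ and $Z_n$.

Fix a real $s$. By Eq.~(\ref{apriori}) and the Nash inequality
$\|h\|_2^2\le C\|h\|_1\|h\|_*$, both $\gamma_n$ and $f_n$ are bounded in
$L^1\cap H^{1/2}$. They are therefore precompact in $L^1_{\rm loc}$. The
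Cauchy integral of $(\rho-\lambda^2)_+^{1/2}$ is $\sqrt{z^2-\rho}-z$, so
Eqs.~(\ref{k}) and (\ref{weyl}) show that $\gamma_\infty$ is the only limit
point of $\gamma_n$. Moreover $\int\gamma_n\to\pi/2=\int\gamma_\infty$. Thus
$\gamma_n\to\gamma_\infty$ in $L^1$, and in $L^2$ by the Nash inequality.

By the second bound in Eq.~(\ref{apriori}), the $f_n$ lose no mass at
infinity. A subsequence therefore converges in $L^1$ and $L^2$ to some
$f\in H^{1/2}$. Fatou's lemma gives $\int f^2/\gamma_\infty<\infty$.

To identify $f$, we adapt a device from the homogenization of perforated
domains \cite{DMG}. Let $\phi$ be smooth with compact support. Test the
equation for $f_n$ with $\phi\gamma_n$, test the equation for $\gamma_n$ with
$\phi f_n$, and subtract:
\[
(f_n,[\Lambda,\phi]\gamma_n)+s(\phi\gamma_n,\Hi f_n)=(\phi,\gamma_n-f_n).
\]
The commutator is bounded on $L^2$, since its Fourier kernel is bounded by a
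multiple of $|p-p'|\,|\hat\phi(p-p')|$. We can thus pass to the limit, which
gives
\[
(\phi\gamma_\infty,\Lambda f+s\Hi f-1)+(\phi f,1-\Lambda\gamma_\infty)=0 .
\]
As $\gamma_\infty$ is smooth and positive, this is Eq.~(\ref{limit}) in the
sense of distributions. With Dawson's function
$D=e^{-\lambda^2}\int_0^\lambda e^{t^2}dt$, one has $\Hi\gamma_\infty=-D$ and
$1-\Lambda\gamma_\infty=2\lambda D$, which gives Eq.~(\ref{W}).

Because $W\gamma_\infty$ is bounded, $f\in\mathcal V$. Smooth compactly
supported functions are dense in $\mathcal V$, and $\mathcal V$ embeds in
$L^1$. The equation can therefore be tested with any element of
$\mathcal V$. The difference $h$ of two solutions satisfies
$\|h\|_*^2+\int Wh^2=0$, so the solution is unique.

It follows that $A_n(s)\to A(s)$ for every real $s$. Since
$|A_n(s)|\le C|s|$, we also have $Z_n(s)\to Z(s)=\exp\int_0^sA$. Convergence
of the generating functions implies that the law of $X$ converges, with
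generating function $Z$. Invariance under phase shifts gives the convergence
of the law of $\psi$.

\subsection*{C. Sharpness of Chernoff's bound}

Let $a=A(s)$ with $s$ large. Markov's inequality gives
\[
\Pb_\infty(|\psi|>a)\le\frac{Z(s)}{I_0(sa)}\le C\sqrt{sa}\,Z(s)e^{-sa},
\]
which is one half of Eq.~(\ref{chernoff}).

For the other half, Eq.~(\ref{LY}) shows that $Z_n\neq0$ and $\re A_n\ge0$
in the right half-plane. By the theorems of Vitali and Hurwitz, the same
holds for $Z$ and $A$. Carath\'eodory's inequality on the disc of radius $s$
centered at $s$ bounds the $j$th Taylor coefficient of $A$ by $2A(s)/s^j$.
Hence
\begin{equation}\label{third}
|A''(s')|\le C\ell/s^2\quad\text{for complex }s',\ |s'-s|\le s/2 .
\end{equation}

Under the tilted law $e^{sX}d\Pb_\infty/Z(s)$, the variable $X$ has mean $a$
and variance $\sigma^2=A'(s)$. The ratio $W/W'$ is bounded and behaves as
$1/(2\lambda)$ at infinity, so Eq.~(\ref{sech}) gives
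$A_0'\sim1/(2s\ell)$. By Eq.~(\ref{err2}), the increments of $A$ and $A_0$
over $[s,s+\sqrt s]$ differ by $O(\ell^2/s)$. By Eq.~(\ref{third}), the
increment of $A$ is $\sigma^2\sqrt s+O(\ell/s)$. Therefore
$\sigma^2\sim1/(2s\ell)$.

The tilted characteristic function of $X-a$ is
\[
e^{-ita}Z(s+it)/Z(s)=e^{-\sigma^2t^2/2+r(t)},
\]
with $|r(t)|\le C\ell|t|^3/s^2$ for $|t|\le s/2$. Put $T=cs/\ell^2$, with $c$
so small that $|r|\le\sigma^2t^2/4$ for $|t|\le T$. In this range the
characteristic function differs from the Gaussian one by at most
$|r|e^{-\sigma^2t^2/4}$. Esseen's smoothing inequality \cite{Feller} then
bounds the difference of the two distribution functions by
\[
C\int_{-T}^{T}\frac{|r|}{|t|}e^{-\sigma^2t^2/4}dt+\frac{C}{T\sigma}
\le C\delta,\qquad\delta=\frac{\ell^2}{s\sigma}.
\]
Note that $\delta\to0$ and $\delta\ge1/s$. The Gaussian law gives the
interval $(a,a+K\ell^2/s]$ a mass asymptotic to $K\delta/\sqrt{2\pi}$. For a
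large constant $K$, the tilted mass of this interval is thus at least
$\delta$. Removing the tilt gives
\[
\Pb_\infty(|\psi|>a)\ge\Pb_\infty(X>a)\ge s^{-1}Z(s)\,e^{-sa-K\ell^2}.
\]
Since $\ell^2\sim\ln s$, Eq.~(\ref{chernoff}) follows.

\subsection*{D. Fixed dispersion}

Consider a finite-gap torus, with $s>0$ and $R>\sqrt{\bar\rho}$. Put
\[
\Gamma=\frac1\pi\int_{|\lambda|>R}\gamma,\qquad
B=\frac s\pi\int_{|\lambda|>R}f .
\]
Equation~(\ref{apriori}) gives $B^2\le sA\Gamma$. We use $\re G\ge0$ in
Eq.~(\ref{G}) at the point $z=(-2+i)R$. There, $R\re(\lambda-z)^{-1}$ is at
least $3/10$ for $|\lambda|\le R$ and at least $-1/2$ for all $\lambda$. Also
$|(\Ca f)'|\le\bar\rho/(2R^2)\le1/2$. It follows that
\[
3A\le15R+8B\le15R+\tfrac32A+12s\Gamma .
\]
Hence $A\le10R+8s\Gamma$ and $\ln Z\le10Rs+4\Gamma s^2$. By Chernoff's bound,
$X\ge11R$ has probability at most $\exp[-R^2/(16\Gamma)]$. If $|\psi|>16R$,
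one of $\pm\re\psi$, $\pm\im\psi$ exceeds $11R$. Since
$\Gamma\le M_{2n}R^{-2n}$, we obtain for every $n\ge1$
\begin{equation}\label{torusbound}
\big\langle\mathbf 1_{|\psi|>16R}\big\rangle
\le4\exp\Big(-\frac{R^{2n+2}}{16M_{2n}}\Big).
\end{equation}
This extends to all smooth tori by approximation.

The conserved quantities are given by the large-$z$ expansion of
Eq.~(\ref{riccati}), namely $M_n=2^{-n-1}\overline{\psi^*m_{n+1}}$ with
\[
m_1=\psi,\qquad m_{j+1}=i\epsilon m_j'+\psi^*\sum_{l=1}^{j-1}m_lm_{j-l}.
\]
In each monomial of $m_j$, the numbers of factors and of derivatives add up
to $j$. Let $p=2n+2$. By the decay of $S$, the Gaussian variable
$\partial_\tau^d\psi(0,\tau)$ has $L^p$ norm at most $pK_1^{d+1}d!$, with a
constant $K_1$ independent of $L\ge1$. Define the size of a polynomial by
substituting these bounds for its factors and replacing its coefficients by
their moduli.

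Size is submultiplicative, and differentiating $m_j$ multiplies its size by
at most $K_1j$. By induction, for $j<p$ the size of $m_j$ is at most
$t_j[(1+\epsilon)K_1p]^j$, where $t_1=1$ and
$t_{j+1}=t_j+\sum_{l=1}^{j-1}t_lt_{j-l}$. These are the Motzkin numbers, so
$t_j\le3^j$. Each monomial of $\psi^*m_{p-1}$ has at most $p$ factors, and
H\"older's inequality gives $\mathbb EM_{2n}\le(K_2n)^{2n+2}$, where $K_2$
depends only on $\epsilon$ and $S$.

By Sec.~A, $\bar\rho\to1$ and $M_{2n}-\mathbb EM_{2n}\to0$ in probability as
$L\to\infty$. For large $R$, take $n=\lfloor R/(eK_2)\rfloor$ in
Eq.~(\ref{torusbound}) and average over the input:
\[
\limsup_{L\to\infty}\Pb_{\epsilon,L}(|\psi|>16R)
\le4\exp\big(-\tfrac1{16}e^{2R/(eK_2)}\big).
\]
Setting $\rho=(16R)^2$ proves Eq.~(\ref{fixed}).

\end{document}
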